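\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{A geometric problem without the Hopf Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this note goes back to a theorem of A.D. Alexandrov.

\begin{thm}[\cite{A}]
Round spheres are the only closed connected smooth hypersurfaces
embedded in $\mathbb R^{n+1}$ which have constant mean curvature.
\end{thm}

Alexandrov finds, by moving planes, a hyperplane of symmetry in every
direction. For symmetry in just one direction much less is needed. Write
points as $(x,y)$, with $x\in\mathbb R^n$ and $y\in\mathbb R$, and call
the $y$-direction vertical. Li \cite{L} showed that the hypersurface $M$
has a horizontal hyperplane of symmetry if its mean curvature $H$ extends
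to a $C^1$ function on $\mathbb R^{n+1}$ which is nonincreasing in $y$.
Li and Nirenberg \cite{LN1} asked whether it is enough that
\begin{equation}
H(x,b)\le H(x,a)\quad\mbox{for all }(x,a),(x,b)\in M\mbox{ with }a<b.
\label{order}
\end{equation}
They showed that it is not, even for curves, and added the following
hypothesis.

\medskip
\noindent{\bf Condition S.} No vertical hyperplane tangent to $M$ has
points of $M$ strictly on both sides of it.
\medskip

Throughout, $M$ is compact, connected, without boundary, embedded, and of
class $C^2$. By the Jordan--Brouwer theorem, its complement has exactly
one bounded component $U$, with $\partial U=M$, and $U$ has a continuous
outer unit normal $\nu$. Curvatures are signed so that those of a sphere
are positive. For $n=1$, $H$ is the curvature of the curve.

Our purpose is to give a short proof of the main theorem of \cite{LN1}.

\begin{thm}[{\cite[Theorem 1.4]{LN1}}]
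A closed embedded $C^2$ plane curve $M$ which satisfies (\ref{order}) and
Condition S is symmetric about a horizontal line.
\label{curve}
\end{thm}

Let us recall the earlier proofs. In \cite{LN1} a horizontal line is
lowered to a critical position. Interior contact of $M$ with its
reflection is handled by the strong maximum principle, and contact at a
vertical tangent by a new form of the Hopf Lemma. Further cases arise
because $M$ may contain vertical segments. Li, Yan and Yao \cite{LYY}
proved the theorem in all dimensions, under a weaker form of Condition S.
They compute the first variation of area, first for a translation and
then for a shear which is cut off near the vertical tangents, and they
estimate the error from the cut-off by means of interior and exterior
balls. For convex $M$, Ghomi \cite{Gh} has a proof, valid also for the
higher mean curvatures, which rests on mixed volumes and the equality
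case of Steiner symmetrization.

The proof given here needs none of these tools. Take the horizontal
component of $\nu$ at the bottom of a vertical chord of $U$, and subtract
the one at the top. By (\ref{order}), the difference is a nondecreasing
function of $x$. It tends to zero at the far left and at the far right of
$M$, so it vanishes identically. This says that the midpoints of the
chords all have the same height.

The ingredients have appeared before. The horizontal component of the
normal is, in rotated coordinates, the first integral used in
\cite[Lemma 3.1]{LN1}; see also the Appendix of \cite{LN3}. There it is
used near one vertical tangent, for two arcs which the moving plane has
already placed one above the other. Our observation is that, if it is
followed across the whole curve, the second vertical tangent makes that
ordering unnecessary. The description of $U$ by two graphs, and the fact
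that the two horizontal normals approach each other at the edge, occur in
\cite[Proposition 2 and Claim 2]{LYY}; the latter serves there to bound
the cut-off error. For a recent adaptation of the comparison in
\cite{LN1} to a different problem, see \cite{P}. No result of these
papers is assumed below.

With one application of the divergence theorem, the argument works in
every dimension.

\begin{thm}[\cite{LYY}]
A closed connected embedded $C^2$ hypersurface $M$ in $\mathbb R^{n+1}$
which satisfies (\ref{order}) and Condition S is symmetric about a
horizontal hyperplane.
\label{surface}
\end{thm}

\begin{rem}
Theorem \ref{surface} contains Theorem 1.3 of \cite{LN1}, announced there
from \cite{LN2}, in which vertical tangent lines are also required to have
contact of finite order. We do not treat the weaker form of Condition S
allowed in \cite{LYY}.
\end{rem}

Section 2 is the complete proof of Theorem \ref{curve}. Theorem
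\ref{surface} is proved in Section 3.

\section{Proof of Theorem \ref{curve}}

Let $[\alpha,\beta]$ be the projection of $M$ on the $x$-axis, and let
$D=(\alpha,\beta)$. Since $U$ is open, and every vertical line which meets
$U$ also meets $M$, we have $U\subset D\times\mathbb R$. Condition S
enters only through the following lemma.

\begin{lem}
There are $C^2$ functions $f<g$ on $D$ such that
$$
U=\{(x,y)\ |\ x\in D,\ f(x)<y<g(x)\}.
$$
\label{graphs}
\end{lem}

\noindent{\bf Proof.} Let $x_0\in D$. By Condition S, $M$ has no vertical
tangent over $x_0$. So near each of its points over $x_0$, $M$ is the
graph of a $C^2$ function of $x$. By compactness there are finitely many
such points, and these local graphs contain all of $M$ over a small
neighborhood of $x_0$. Hence the number of points of $M$ over $x$ is
locally constant, thus constant, on $D$, and their heights, taken in
increasing order, are $C^2$ functions on $D$. The graphs of these
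functions cut $D\times\mathbb R$ into connected open layers. Being a
bounded component of $(D\times\mathbb R)\setminus M$, the set $U$ is the
layer between two consecutive graphs.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{curve}.} For $x\in D$ let
$A=(x,f(x))$ and $B=(x,g(x))$, and put $T(p)=p/\sqrt{1+p^2}$. The
horizontal component $\nu_1$ of the outer normal equals $T(f')$ at $A$
and $T(-g')$ at $B$. Set
$$
\varphi(x)=\nu_1(A)-\nu_1(B)=T(f'(x))-T(-g'(x)).
$$
By (\ref{order}),
$$
\varphi'=\frac{f''}{(1+f'^2)^{3/2}}-\frac{-g''}{(1+g'^2)^{3/2}}
=H(A)-H(B)\ge0 .
$$

As $U$ lies to the right of the line $x=\alpha$, we have $\nu_1=-1$ at
every point of $M$ on that line. Since $M$ is compact and $\nu$ is
continuous, $\nu_1(A)$ and $\nu_1(B)$ both tend to $-1$ as $x\to\alpha$.
In the same way both tend to $1$ as $x\to\beta$. Thus the nondecreasing
function $\varphi$ tends to $0$ at both ends of $D$, and so
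$\varphi\equiv0$.

Since $T$ is injective, $f'=-g'$. Hence $f+g$ is a constant $2\lambda_0$.
By Lemma \ref{graphs}, $U$ is symmetric about the line $y=\lambda_0$, and
therefore so is its boundary $M$.
\hfill$\Box$

\begin{rem}
The curve need not be convex, and it may contain vertical segments, or
have contact of infinite order with a vertical line. These cases call for
no separate argument: at the ends of $D$ we use only the limits of
$\nu_1$, and the symmetry is proved for the open set $U$.
\end{rem}

\section{Higher dimensions}

For $n\ge2$ the function $\varphi$ becomes a vector field with
nonnegative divergence which vanishes at the boundary. We multiply it by
$f+g$ and integrate. This is the classical comparison argument for
capillary surfaces; see Concus and Finn \cite{CF}, and Giusti \cite{Gi}
for graphs which become vertical at the boundary. The multiplier $f+g$ and
inequality (\ref{mono}) below are also used in \cite{LYY}.

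Let $D$ now be the interior of the convex hull of the projection of $M$ on
$\mathbb R^n$. As before, $U\subset D\times\mathbb R$. A vertical
hyperplane which meets $D\times\mathbb R$ has points of $M$ strictly on
both sides, so by Condition S it is not tangent to $M$. Since $D$ is
connected, Lemma \ref{graphs} and its proof hold word for word.

\bigskip
\noindent{\bf Proof of Theorem \ref{surface}.} After a translation we may
suppose that $0\in D$ and that $y>0$ on $M$. Then $w=f+g$ is positive and
bounded. The map $T(p)=p/\sqrt{1+|p|^2}$ on $\mathbb R^n$ is the gradient
of the strictly convex function $\sqrt{1+|p|^2}$, so
\begin{equation}
(p-q)\cdot\big(T(p)-T(q)\big)>0\quad\mbox{for }p\ne q .
\label{mono}
\end{equation}
With $A$ and $B$ as before, the difference of the horizontal parts of
$\nu(A)$ and $\nu(B)$ is the $C^1$ vector field
$$
\varphi=T(\nabla f)-T(-\nabla g)\quad\mbox{on }D.
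$$
The formula for the mean curvature of a graph gives
$\operatorname{div}\varphi=nH(A)-nH(B)\ge0$. Using (\ref{mono}) with
$p=\nabla f$ and $q=-\nabla g$, we obtain
\begin{equation}
\operatorname{div}(w\varphi)\ge\nabla w\cdot\varphi\ge0,
\label{div}
\end{equation}
and the second inequality is strict wherever $\nabla w\neq0$.

Let $x_0\in\partial D$. Since $D$ is convex, there is a unit vector $e$
with $(x-x_0)\cdot e\le0$ on $D$, hence on $\overline U$. So $\nu=(e,0)$
at every point of $M$ over $x_0$. By compactness, $\nu(A)$ and $\nu(B)$
both tend to $(e,0)$ as $x\to x_0$. Thus $\varphi$ extends continuously to
$\overline D$, with $\varphi=0$ on $\partial D$.

For $0<t<1$ the convex set $tD$ has its closure in $D$. By (\ref{div}) and
the divergence theorem,
$$
0\le\int_{tD}\nabla w\cdot\varphi\,dx
\le|\partial D|\,\sup_D w\,\max_{\partial(tD)}|\varphi| ,
$$
where $|\partial D|$ is the area of $\partial D$. The right side tends to
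$0$ as $t\to1$. The continuous nonnegative function $\nabla w\cdot\varphi$
therefore vanishes on $D$, and so does $\nabla w$. Hence $f+g$ is a
constant $2\lambda_0$, and $U$ and $M=\partial U$ are symmetric about the
hyperplane $y=\lambda_0$.
\hfill$\Box$

\begin{rem}
In both proofs, (\ref{order}) is used only when the open segment from
$(x,a)$ to $(x,b)$ lies in $U$. Both proofs are global, since they use all
of $\partial D$. They do not address the local problems on the Hopf Lemma
posed in \cite[Section 7]{LN1}.
\end{rem}

\end{document}
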